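\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\hE}{\widehat{\mathcal E}}
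\newcommand{\hP}{\widehat\Psi}
\newcommand{\hK}{\widehat K^*}
\newcommand{\G}{\mathbb G}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfz}{\mathsf z}
\newcommand{\sfy}{\mathsf y}

\begin{document}

\title[Quasistatic limits without viscosity]{Quasistatic limits without viscosity for\\ infinite-dimensional rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rate-independent systems are meant to describe mechanical systems with dry friction under very slow loading. For nonconvex energies in infinite dimensions, general results on this limit have relied on viscous damping.

We identify the limit for undamped linear elastic media with inertia, coupled to frictional variables that carry a nonconvex energy. The limit is always rate-independent, but in general on an enlarged state space: the standing waves of the medium survive as internal variables, shrink the elastic domain, and obey an associated flow rule. When there are no standing waves, the classical quasistatic model is recovered. Jumps are made of sliding and of complete orbits of the dynamic problem at frozen load, and the energy balance is exact once the radiated energy is counted.

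The results cover the semilinear wave equation with dry friction in every dimension and frictional faults in three-dimensional elasticity. An example shows that the enlargement cannot be avoided, even for a system starting at rest.

The proofs combine a chain-rule inequality, a decomposition of the motion on the fast time scale, and an estimate by which dry friction rules out the loss of energy to high frequencies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the limit $\eps\downarrow0$ in second-order differential inclusions of the form
\begin{equation}\label{dyn}
\eps^2\mathsf M\ddot u_\eps+\mathsf Au_\eps+\gamma^*\big(\partial\Psi(\dot z_\eps)+\eps\nu\dot z_\eps+\D\cW(z_\eps)-\ell(t)\big)\ni0,\qquad z_\eps=\gamma u_\eps .
\end{equation}
Here $u_\eps$ is the state of a linear medium with mass $\mathsf M$ and stiffness $\mathsf A$, and the linear map $\gamma$ selects the variables that are subject to friction. The potential $\Psi$ is convex and positively $1$-homogeneous, $\cW$ is a nonconvex energy, and $\eps$ is the rate at which the load $\ell$ is applied. The viscosity $\nu\ge0$ is optional, and our main interest is in $\nu=0$. The precise assumptions are in Section~\ref{s:2}.

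Two cases should be kept in mind. The first is the wave equation with dry friction
\begin{equation}\label{wave}
\eps^2\partial_t^2u+\Sign(\partial_tu)-\Delta u+\kappa u+W'(u)\ni\ell\quad\text{in }\Omega\subset\R^d ,
\end{equation}
where $\gamma u=u$. The second is an elastic body containing a fault, where $\gamma u$ is the slip across the fault and elastic waves travel through the body without any damping.

Setting $\eps=0$ in \eqref{dyn} and eliminating the frictionless variables, one finds the rate-independent system
\begin{equation}\label{ris}
\partial\Psi(\dot z)+\D\cE_t(z)\ni0,\qquad
\cE_t(z):=\min_{\gamma u=z}\tfrac12\langle\mathsf Au,u\rangle+\cW(z)-(\ell(t),z).
\end{equation}
We ask whether \eqref{ris} really describes the limit of \eqref{dyn}, and what happens at its jumps.

\subsubsection*{\bfseries The vanishing-viscosity approach}
If $\cE_t$ is not convex, solutions of \eqref{ris} jump, and a rule is needed to decide where they go; see \cite{MRbook}. The usual choice is to neglect inertia, keep a small viscosity, and let $\eps\downarrow0$. This approach goes back to \cite{EM06}, and was applied to the parabolic counterpart of \eqref{wave} in \cite{MZ14}.

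Mielke, Rossi and Savar\'e \cite{MRS16} developed it for a large class of infinite-dimensional systems. Their \emph{Balanced Viscosity solutions} are locally stable and satisfy an exact energy balance, in which a jump costs the energy dissipated along a transition made of sliding and viscous arcs. Systems with several viscous time scales are treated in \cite{MR23}, and damped systems without friction in \cite{ARS26}.

In all these works viscosity removes the energy that a jump releases. In a body that snaps, however, much of that energy first goes into waves.

\subsubsection*{\bfseries Quasistatic limits of dynamic problems}
For quadratic convex energies and well-prepared data, the limit of vanishing inertia was justified in \cite{MPM08}; see also \cite{GR21} for convex systems in finite dimensions and \cite{DS14} for perfect plasticity with vanishing viscosity. No jump occurs in \cite{MPM08,GR21}, and hence no kinetic energy is produced.

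The results closest to ours are those of Riva, Scilla and Solombrino, building on \cite{SS19}. In \cite{RSS23} they treat nonconvex systems in finite dimensions, with friction acting on all variables. In \cite{RSS25} they treat infinite-dimensional systems in the presence of viscous damping.

Without damping, the known picture is negative. Lazzaroni and Nardini \cite{LN18} showed, for a one-dimensional peeling test, that the limit of the dynamic solutions need not solve the quasistatic problem; damping restores the convergence \cite{Ri20}. To our knowledge, no general description of the limit has been given for undamped nonconvex systems in infinite dimensions. Nor do we know of one in finite dimensions when some variables are neither damped nor subject to friction.

Two difficulties are responsible for this. First, dry friction only controls an $L^1$-norm of the velocity, which need not detect energy carried by concentrated, rapidly oscillating waves. Second, the waves emitted by one jump may come back and act on the frictional variables at all later times.

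\subsubsection*{\bfseries Standing waves as internal variables}
Consider the \emph{locked} medium, in which $z$ is held fixed. Its motions form a unitary group $S(s)$ in the fast time $s=t/\eps$. A locked motion $S(s)\eta$ exerts a reaction $\sT S(s)\eta$ on the frictional variables. The phase space of the locked medium splits into the space $\cX_{\rm p}$ of standing waves, spanned by the eigenmodes, and the space $\cX_{\rm c}$ of radiation.

We shall prove that the limit of \eqref{dyn} is governed by a rate-independent system for the pair $q=(z,y)$, where $y\in\cX_{\rm p}$ records the standing waves:
\begin{equation}\label{ext}
\partial\hP(\dot q)+\D\hE_t(q)\ni0,\qquad \hE_t(z,y):=\cE_t(z)+\tfrac12\|y\|^2 .
\end{equation}
The dissipation $\hP$ is the support function of the convex set
\begin{equation}\label{Kintro}
\hK=\big\{(\zeta,\eta):\ \zeta+\sT S(s)\eta\in\partial\Psi(0)\ \text{ for all }s\in\R\big\}.
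\end{equation}
Thus a state is stable only if friction withstands the static force together with the vibration, at every phase. The same requirement appears in Ceradini's theory of dynamic shakedown \cite{Ce80}. Here it becomes the elastic domain of an evolution law, and the normality rule says how sliding drains the vibration.

If $\cX_{\rm p}=\{0\}$, then \eqref{ext} is the classical system \eqref{ris}. This is so for \eqref{wave}, and for a fault in an infinite medium. For a fault in a bounded body it is not.

\subsubsection*{\bfseries Jumps and radiation}
At a jump the limit follows a path that consists of sliding according to \eqref{ext} and of at most countably many complete orbits of \eqref{dyn} at frozen load. Each of these orbits starts from a stable state, receives no radiation, and ends in a stable state after emitting some radiation. The radiated energy takes the place of the viscous dissipation in the energy balance of \cite{MRS16}. That radiation acts as a damping has been known since Lamb \cite{La00}, and it motivates the quasi-dynamic approximation in seismology \cite{Ri93}.

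\subsubsection*{\bfseries Main results and plan of the paper}
Section~\ref{s:2} contains the assumptions and the notion of solution to \eqref{dyn}. In Section~\ref{s:3} we define \emph{dynamically balanced solutions} and state our results.
\begin{itemize}
\item \textbf{Theorem~\ref{t:main}} is the main result. For arbitrary initial data of finite energy, a subsequence of the solutions of \eqref{dyn} converges to a dynamically balanced solution. Outside countably many times, the dynamic solution is approximated in the energy norm by the sum of a static state, a standing wave, and the pulses radiated by earlier jumps.
\item \textbf{Theorem~\ref{t:flow}} gives the flow rule \eqref{ext}, a Lipschitz estimate in the energy norm, and a bound on the radiated energy.
\item \textbf{Corollary~\ref{c:classical}} justifies \eqref{ris} when there are no standing waves. \textbf{Corollary~\ref{c:convex}} shows that for quadratic energies the whole family converges to the unique solution of \eqref{ext}.
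\end{itemize}
Section~\ref{s:4} gives applications. In \textbf{Example~\ref{e:fail}} a system starting at rest has a limit that violates the energy inequality of \eqref{ris}. Sections~\ref{s:5} and~\ref{s:6} contain the proofs.

The scheme of the argument, which plays a chain-rule inequality against lower semicontinuity along curves parameterized by dissipated energy, is taken from \cite{EM06,MRS16}. The first difficulty above is resolved by Lemma~\ref{l:unif} and Proposition~\ref{p:scatter}. They use time translations to gain compactness, in the spirit of Haraux \cite{Ha81}, and Cook's argument from scattering theory \cite{RS79}. For the second difficulty we filter out the locked group as in \cite{Sc94}, and we separate the pulses by an orthogonality argument familiar from profile decompositions \cite{BG99}.

The theory is semilinear: the medium is linear and the nonconvex force is bounded in the norm dual to the friction. In this respect it is more restrictive than \cite{MRS16}. For nonconvex energies we do not claim that the limit is unique.

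\section{Notation, assumptions and preliminary results}\label{s:2}

All Hilbert spaces are real and separable. The assumptions \eqref{D}, \eqref{E}, \eqref{M1}--\eqref{M3}, \eqref{L1}, \eqref{L2} are in force throughout the paper.

\subsection{The energy-dissipation framework}

\subsubsection*{\bfseries Friction and nonconvex energy}
The frictional variables belong to a Hilbert space $Y$ with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We assume that
\begin{equation}\label{D}\tag{D}
\begin{gathered}
\Psi:Y\to[0,\infty)\text{ is continuous, convex and positively $1$-homogeneous,}\\
0<\Psi(-v)\le C\,\Psi(v)\quad\text{for all }v\ne0 .
\end{gathered}
\end{equation}
Then $\Psi$ is the support function of the bounded, closed and convex set $K^*:=\partial\Psi(0)$. We put
\[
|v|_1:=\max\{\Psi(v),\Psi(-v)\},\qquad |f|_\infty:=\sup_{|v|_1\le1}(f,v),\qquad Y_\infty:=\{f\in Y:|f|_\infty<\infty\}.
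\]
In the applications $Y$ is an $L^2$-space, and these norms are equivalent to those of $L^1$ and $L^\infty$. The set $K^*$ is bounded in $Y_\infty$ and contains a ball of $Y_\infty$ centered at $0$. We denote by $\Var_\Psi(z;[a,b])$ the supremum of $\sum_i\Psi(z(s_i)-z(s_{i-1}))$ over the finite partitions of $[a,b]$.

On the energy and the load we assume
\begin{equation}\label{E}\tag{E}
\begin{gathered}
\cW\in \mathrm C^1(Y),\quad \D\cW:Y\to Y\text{ is Lipschitz},\quad \sup_{z\in Y}|\D\cW(z)|_\infty<\infty,\\
\ell\in \mathrm C^1([0,\infty);Y_\infty).
\end{gathered}
\end{equation}

\subsubsection*{\bfseries The medium}
Configurations belong to a Hilbert space $V$ with scalar product $a(\cdot,\cdot)$, and velocities to a Hilbert space $H$, which may be $\{0\}$. They are linked by an operator $\iota:V_1\subset V\to H$, so that formally $\mathsf M=\iota^*\iota$. We assume:
\begin{equation}\label{M1}\tag{M.1}
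\begin{gathered}
\iota\text{ is closed, with dense domain $V_1$ and dense range;}\\
\gamma:V\to Y\text{ is compact, with dense range }Z;\qquad \ker\iota\cap\ker\gamma=\{0\}.
\end{gathered}
\end{equation}
Let $V_0:=\ker\gamma$, and let $\sE:Z\to V_0^\perp$ be the inverse of $\gamma$. Thus $\sE z$ is the static configuration with $\gamma\sE z=z$. With the norm $\|z\|_Z:=\|\sE z\|_V$, the space $Z$ is a Hilbert space, compactly embedded in $Y$. We regard $Y$ as a subspace of $Z^*$. The energy in \eqref{ris} is
\[
\cE_t(z)=\tfrac12\|z\|_Z^2+\cW(z)-(\ell(t),z).
\]
In an unbounded medium $\sE z$ need not belong to $V_1$, so we ask for a localized version of it:
\begin{equation}\label{M2}\tag{M.2}
\begin{gathered}
\text{there is a bounded linear }\sR:Z\to V\text{ with values in $V_1$ and }\gamma\sR z=z,\\
\text{such that }\ \iota\sR:Z\to H\ \text{ and }\ \sR-\sE:Z\to V\ \text{ are compact.}
\end{gathered}
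\end{equation}
Finally, the frictional variables are slowed down either by viscosity or by inertia:
\begin{equation}\label{M3}\tag{M.3}
\nu>0,\qquad\text{or}\qquad \|\gamma w\|^2\le C\|\iota w\|_H\big(\|w\|_V+\|\iota w\|_H\big)\quad\text{for all }w\in V_1 .
\end{equation}
The phase space is $\cX:=V\times H$.

\subsection{The locked system}
By \eqref{M2}, $V_1\cap V_0$ is dense in $V_0$. Let $H_0$ be the closure of $\iota(V_1\cap V_0)$, and let $B$ be the inverse of the restriction of $\iota$ to $V_1\cap V_0$. This is a closed injective operator from $H_0$ to $V_0$ with dense domain and dense range. Hence
\[
\cA(\varphi,\pi):=(B\pi,-B^*\varphi)
\]
is skew-adjoint and injective on $\cX_0:=V_0\times H_0$. It generates a unitary group $S(s)$. We write $\cX_0=\cX_{\rm p}\oplus\cX_{\rm c}$, where $\cX_{\rm p}$ is the pure point subspace of $\cA$, and we denote by $P_0,P_{\rm p},P_{\rm c}$ the orthogonal projections of $\cX$ onto these three spaces. For $x=(u,p)\in\cX$ and $z=\gamma u$,
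\begin{equation}\label{split}
x=(\sE z,\,p-P_{H_0}p)+P_{\rm p}x+P_{\rm c}x
\end{equation}
is an orthogonal decomposition.

The closure $\G$ of $\{S(s)|_{\cX_{\rm p}}:s\in\R\}$ in the strong operator topology is a compact metrizable group of orthogonal maps. We call its elements \emph{phases}.

For $\phi=(\varphi,\pi)\in D(\cA)$ the \emph{reaction} $\sT\phi\in Z^*$ is defined by
\begin{equation}\label{react}
\langle\sT\phi,\gamma w\rangle:=a(\varphi,w)-(B^*\varphi,\iota w)_H,\qquad w\in V_1 .
\end{equation}
This makes sense because the right-hand side vanishes for $w\in V_1\cap V_0$. Our last assumptions are:
\begin{gather}
\label{L1}\tag{L.1}\text{for some $N\ge1$, $\sT$ is a compact operator from $D(\cA^N)$ to $Y_\infty$;}\\
\label{L2}\tag{L.2}S(s)\phi\weakto0\ \text{ as }|s|\to\infty,\quad\text{for every }\phi\in\cX_{\rm c}.
\end{gather}
The first is an elliptic regularity property. The second holds whenever $\cA$ has no singular continuous spectrum. Together they give
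\begin{equation}\label{fade}
\lim_{|s|\to\infty}|\sT S(s)\phi|_\infty=0\qquad\text{for every }\phi\in\cX_{\rm c}\cap D(\cA^N).
\end{equation}

Let $\Theta$ be the set of smooth probability densities on $\R$ with compact support. For $\theta\in\Theta$ the operator $\Pi_\theta:=\int\theta(s)S(s)\dd s$ and its adjoint map $\cX_0$ boundedly into $D(\cA^N)$.

\subsection{Motions and solutions of the dynamic problem}
From now on we use the fast time $s=t/\eps$, so that the load in \eqref{dyn} is $\lambda(s)=\ell(\eps s)$. As in \cite{MRS16}, we separate the constraint on the friction force from the flow rule, and we express the latter as an energy balance.

\begin{definition}[Motions]\label{d:motion}
Let $I=\R$ or $I=[\alpha,\infty)$, and let $\lambda\in\mathrm C^1(I;Y_\infty)$. A \emph{motion with load $\lambda$} is a weakly continuous curve $x=(u,p):I\to\cX$ with the following properties.
\begin{enumerate}[(1)]
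\item $z:=\gamma u$ has locally finite $\Psi$-variation, and $z\in H^1_{\rm loc}(I;Y)$ if $\nu>0$.
\item For $s_0<s_1$ we have $u(s_1)-u(s_0)\in V_1$ and $\iota(u(s_1)-u(s_0))=\int_{s_0}^{s_1}p\dd s$.
\item There is a measurable $\zeta:I\to K^*$ such that, with $f:=\lambda-\D\cW(z)-\zeta$,
\begin{equation}\label{weak}
\Big[(p,\iota w)_H+\nu(z,\gamma w)\Big]_{s_0}^{s_1}+\int_{s_0}^{s_1}a(u,w)\dd s=\int_{s_0}^{s_1}(f,\gamma w)\dd s
\end{equation}
for all $w\in V_1$ and $s_0<s_1$.
\end{enumerate}
\end{definition}

Since $\gamma$ is compact, $z$ is continuous in $Y$. The energy and the dissipation of a motion are
\begin{gather*}
\cH(\lambda,x):=\tfrac12\|x\|_\cX^2+\cW(z)-(\lambda,z),\\
\cD(s_0,s_1):=\Var_\Psi(z;[s_0,s_1])+\nu\int_{s_0}^{s_1}\|\dot z\|^2\dd s .
\end{gather*}

\begin{proposition}[Chain-rule inequality for motions]\label{p:chain}
Every motion is strongly continuous in $\cX$ and satisfies, for all $s_0<s_1$,
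\begin{equation}\label{chain1}
\cH(\lambda(s_1),x(s_1))+\cD(s_0,s_1)\ge\cH(\lambda(s_0),x(s_0))-\int_{s_0}^{s_1}(\dot\lambda,z)\dd s .
\end{equation}
If $z$ is absolutely continuous in $Y$, equality holds if and only if $\zeta\in\partial\Psi(\dot z)$ a.e.\ in $(s_0,s_1)$.
\end{proposition}

A motion for which \eqref{chain1} is always an equality is called a \emph{solution}. By additivity, equality on an interval implies equality on all its subintervals.

\begin{proposition}[Existence]\label{p:exist}
For every $x_0\in\cX$ and $\lambda\in\mathrm C^1([0,\infty);Y_\infty)$ there is a solution on $[0,\infty)$ with $x(0)=x_0$.
\end{proposition}

The next result describes the behavior of a motion at frozen load. No energy remains near the frictional variables, except in the form of a locked motion.

\begin{proposition}[Asymptotic completeness]\label{p:scatter}
Let $x:I\to\cX$ be a bounded motion with constant load and finite total dissipation. Then there are $z_+\in Z$ and $x_+\in\cX_0$ such that
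\[
\lim_{s\to+\infty}\big\|x(s)-(\sE z_+,0)-S(s)x_+\big\|_\cX=0 .
\]
If $I=\R$, the same holds as $s\to-\infty$ for some $z_-\in Z$ and $x_-\in\cX_0$.
\end{proposition}

Propositions~\ref{p:chain} and~\ref{p:scatter} are proved in Section~\ref{s:5}, and Proposition~\ref{p:exist} in Section~\ref{s:6}.

\section{Dynamically balanced solutions}\label{s:3}

\subsection{The extended rate-independent system}
The extended state space is the Hilbert space $\cQ:=Z\times\cX_{\rm p}$. A phase $g\in\G$ acts on it by $g(z,y):=(z,gy)$. With every motion we associate the curve
\begin{equation}\label{filter}
q(s):=(z(s),y(s))\in\cQ,\qquad y(s):=S(-s)P_{\rm p}x(s).
\end{equation}
The energy $\hE_t$ is defined in \eqref{ext}; it is invariant under $\G$. The precise form of \eqref{Kintro} is
\begin{gather*}
\hK:=\big\{(\zeta,\eta)\in Y\times\cX_{\rm p}:\ \zeta+\sT\Pi_\theta\eta\in K^*\ \text{ for all }\theta\in\Theta\big\},\\
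\hP(v,w):=\sup_{(\zeta,\eta)\in\hK}\big[(\zeta,v)+(\eta,w)_\cX\big]\in[0,\infty].
\end{gather*}
For $\eta\in D(\cA^N)$ the defining condition is the one in \eqref{Kintro}. The functional $\hP$ is convex, positively $1$-homogeneous and weakly lower semicontinuous on $\cQ$. The following lemma is proved in \S\,\ref{ss:locked}.

\begin{lemma}\label{l:ext}\
\begin{enumerate}[\rm(i)]
\item $\hK$ is closed, convex and invariant under $\G$. If $(\zeta,\eta)\in\hK$, then $(\zeta,0)\in\hK$.
\item $\Psi(v)\le\hP(v,w)$, and $|(\eta,w)_\cX|\le C\|\eta\|_{D(\cA^N)}\hP(v,w)$ for $\eta\in\cX_{\rm p}\cap D(\cA^N)$.
\item Along every motion, $\hP(q(s_1)-q(s_0))\le\Var_\Psi(z;[s_0,s_1])$ for $s_0<s_1$.
\end{enumerate}
\end{lemma}

A state $q=(z,y)$ is \emph{locally stable} at time $t$ if
\[
-\D\hE_t(q)=(-\D\cE_t(z),-y)\in\hK .
\]
The inclusion \eqref{ext} means that $q$ is locally stable and $\langle-\D\hE_t(q),\dot q\rangle=\hP(\dot q)$.

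\begin{remark}[The nonresonant case]
Let $\Psi(v)=\int_\Gamma|v|$ on $Y=L^2(\Gamma)$. Suppose that the eigenfrequencies $\omega_n$ of the locked medium are simple and rationally independent. The component $\eta_n$ of $\eta$ along the $n$-th mode has a reaction of the form $\|\eta_n\|k_n(\xi)\cos(\omega_ns+\vartheta_n)$, $\xi\in\Gamma$. By Kronecker's theorem $\G$ rotates all modes independently. Therefore
\[
\hK=\Big\{(\zeta,\eta):\ |\zeta(\xi)|+\sum_n\|\eta_n\|\,|k_n(\xi)|\le1\ \text{ for a.a.\ }\xi\in\Gamma\Big\}.
\]
Each standing wave lowers the friction threshold in proportion to its amplitude.
\end{remark}

\subsection{Jump transitions}

\begin{definition}[Transitions]
A \emph{transition} at time $t$ is a bounded motion $x$ on $\R$ with constant load $\ell(t)$, finite total dissipation, and no incoming radiation: $P_{\rm c}x_-=0$. An \emph{initial layer} is a bounded motion on $[0,\infty)$ with constant load $\ell(0)$ and finite total dissipation. In both cases the \emph{loss} of $x$ is
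\[
\rho(x):=\tfrac12\|P_{\rm c}x_+\|_\cX^2+\nu\int_I\|\dot z\|^2\dd s .
\]
\end{definition}

For $\nu=0$ the loss is the radiated energy. By Proposition~\ref{p:scatter}, the curve \eqref{filter} of a transition converges in $\cQ$ to $q_\pm:=(z_\pm,P_{\rm p}x_\pm)$ as $s\to\pm\infty$. Passing to the limit in \eqref{chain1} gives
\begin{equation}\label{jump}
\hE_t(q_+)+\Var_\Psi(z;\R)+\rho(x)\ge\hE_t(q_-),
\end{equation}
with equality if and only if $x$ is a solution. For an initial layer the same holds with $\cH(\ell(0),x(0))$ on the right-hand side and $[0,\infty)$ in place of $\R$.

\subsection{Parameterized solutions}

\begin{definition}[Admissible curves]\label{d:adm}
An \emph{admissible curve} starting from $x_0=(u_0,p_0)\in\cX$ consists of the following data.
\begin{enumerate}[(1)]
\item A nondecreasing unbounded function $\sft:[0,\infty)\to[0,\infty)$ and a locally bounded curve $\sfq=(\sfz,\sfy):[0,\infty)\to\cQ$, with $\sft(0)=0$, $\sfq(0)=(\gamma u_0,P_{\rm p}x_0)$, and
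\begin{equation}\label{lip}
\sft(\sigma')-\sft(\sigma)+\hP(\sfq(\sigma')-\sfq(\sigma))\le\sigma'-\sigma\qquad\text{for }\sigma<\sigma'.
\end{equation}
\item Disjoint bounded intervals $I_0=[0,b_0)$, possibly empty, and $I_j=(a_j,b_j)$, where $j\ge1$ runs through an at most countable set. We put $a_0:=0$, $t_0:=0$ and $G:=\bigcup_{j\ge0}I_j$. On each $I_j$ the function $\sft$ has a constant value $t_j$, and
\begin{equation}\label{S}\tag{S$_{\rm loc}$}
-\D\hE_{\sft(\sigma)}(\sfq(\sigma))\in\hK\qquad\text{for all }\sigma\notin G .
\end{equation}
\item An initial layer $x^0$ with $x^0(0)=x_0$ and, for $j\ge1$, transitions $x^j$ at the times $t_j$. Their curves \eqref{filter} satisfy
\begin{equation}\label{J}\tag{J}
q^j(s)=g_j\,\sfq(\sigma^j(s))
\end{equation}
for some phases $g_j\in\G$ and some nondecreasing functions $\sigma^j$ with infimum $a_j$ and supremum $b_j$.
\end{enumerate}
We write $\rho_j:=\rho(x^j)$.
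\end{definition}

By \eqref{lip} and Lemma~\ref{l:ext}(ii), $\sfq$ is weakly continuous. Hence $x^j$ ends in the state $g_j\sfq(b_j)$ and, for $j\ge1$, starts from $g_j\sfq(a_j)$. The parameters $a_j$ ($j\ge1$) and $b_j$ do not belong to $G$.

\begin{definition}[Dynamically balanced solutions]\label{d:sol}
An admissible curve is a \emph{dynamically balanced solution} if $\sft(\sigma)+\Var_{\hP}(\sfq;[0,\sigma])=\sigma$ for all $\sigma\ge0$, and if for all $\sigma\notin G$
\begin{equation}\label{EB}\tag{EB}
\hE_{\sft(\sigma)}(\sfq(\sigma))+\Var_{\hP}(\sfq;[0,\sigma])+\sum_{b_j\le\sigma}\rho_j
=\cH(\ell(0),x_0)-\int_0^\sigma(\dot\ell(\sft),\sfz)\dd\sft .
\end{equation}
\end{definition}

Let $J$ be the at most countable set of values that $\sft$ takes more than once; these are the jump times. For $t\notin J$ we write $\sigma(t):=\sft^{-1}(t)$ and $q(t)=(z(t),y(t)):=\sfq(\sigma(t))$.

\subsubsection*{\bfseries The main convergence result}
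Let $x_\eps$ be a solution on $[0,\infty)$ with load $\ell(\eps\,\cdot)$, and let $q_\eps=(z_\eps,y_\eps)$ be its curve \eqref{filter}. We introduce the arclength and the rescaled functions
\begin{equation}\label{resc}
\sigma_\eps(s):=\eps s+\Var_\Psi(z_\eps;[0,s]),\qquad \sfs_\eps:=\sigma_\eps^{-1},\qquad \sft_\eps:=\eps\,\sfs_\eps,\qquad \sfq_\eps:=q_\eps\circ\sfs_\eps .
\end{equation}

\begin{theorem}[The quasistatic limit]\label{t:main}
Suppose that $x_\eps(0)\to x_0$ in $\cX$. Every sequence $\eps\downarrow0$ has a subsequence along which the following holds, for some dynamically balanced solution starting from $x_0$.
\begin{enumerate}[\rm(i)]
\item $\sft_\eps\to\sft$ locally uniformly, and $\sfq_\eps(\sigma)\weakto\sfq(\sigma)$ in $\cQ$ for every $\sigma$.
\item There are fast times $s^j_\eps$, with $s_\eps^0=0$ and $\eps s^j_\eps\to t_j$, such that $x_\eps(s^j_\eps+s)\weakto x^j(s)$ for every $s$.
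\item For every $t>0$ with $t\notin J$,
\[
q_\eps(t/\eps)\to q(t)\ \text{ strongly in }\cQ,\qquad \Var_\Psi(z_\eps;[0,t/\eps])\to\Var_{\hP}(\sfq;[0,\sigma(t)]),
\]
and
\[
\lim_{n\to\infty}\limsup_{\eps\downarrow0}\Big\|x_\eps(\tfrac t\eps)-(\sE z(t),0)-S(\tfrac t\eps)y(t)-\sum_{j\le n,\ t_j<t}S(\tfrac t\eps-s^j_\eps)P_{\rm c}x^j_+\Big\|_\cX=0 .
\]
\end{enumerate}
In particular, a dynamically balanced solution exists for every $x_0\in\cX$.
\end{theorem}

\subsubsection*{\bfseries Chain rule and further properties}
As for Balanced Viscosity solutions, one inequality in the energy balance holds automatically. For an admissible curve we put
\[
F(\sigma):=\hE_{\sft(\sigma)}(\sfq(\sigma))+\int_0^\sigma(\dot\ell(\sft),\sfz)\dd\sft .
\]

\begin{theorem}[Chain-rule inequality]\label{t:chain}
Every admissible curve satisfies
\begin{align}
F(b_0)+\Var_{\hP}(\sfq;[0,b_0])+\rho_0&\ge\cH(\ell(0),x_0),\label{chain2a}\\
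F(\sigma')+\Var_{\hP}(\sfq;[\sigma,\sigma'])+\sum_{\sigma<b_j\le\sigma'}\rho_j&\ge F(\sigma)\qquad\text{for $\sigma<\sigma'$ outside $G$}.\label{chain2b}
\end{align}
Consequently, it is a dynamically balanced solution as soon as
\begin{equation}\label{onesided}
F(\sigma)+\sigma-\sft(\sigma)+\sum_{b_j\le\sigma}\rho_j\le\cH(\ell(0),x_0)\qquad\text{for all }\sigma\notin G .
\end{equation}
\end{theorem}

\begin{theorem}[Jumps, regularity and flow rule]\label{t:flow}
A dynamically balanced solution has the following properties.
\begin{enumerate}[\rm(i)]
\item Every $x^j$ is a solution of the dynamic problem with load $\ell(t_j)$, and the total $\Psi$-variation of $z^j$ is $b_j-a_j$.
\item For each $\Sigma>0$ there is $C$ such that, for all $\sigma<\sigma'\le\Sigma$ outside $G$,
\[
\|\sfq(\sigma')-\sfq(\sigma)\|_\cQ^2+\sum_{\sigma<b_j\le\sigma'}\rho_j\le C(\sigma'-\sigma)^2 .
\]
In particular, the loss of a transition is at most quadratic in its frictional dissipation.
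\item At almost every $\sigma\notin G$ the restriction of $\sfq$ to the complement of $G$ is differentiable in $\cQ$, and
\[
\partial\hP(\sfq')+\D\hE_{\sft}(\sfq)\ni0,\qquad (\sfy,\sfy')_\cX\le0 .
\]
Thus the energy of the standing waves can increase only during transitions and in the initial layer.
\end{enumerate}
\end{theorem}

If $\cX_{\rm p}=\{0\}$, then $\cQ=Z$, $\hE_t=\cE_t$ and $\hP=\Psi$. Theorems~\ref{t:main} and~\ref{t:flow} then give the following statement.

\begin{corollary}[Validity of the classical model]\label{c:classical}
Let $\cX_{\rm p}=\{0\}$. For $t>0$ outside $J$ we have $z_\eps(t/\eps)\to z(t)$ in $Z$ and $-\D\cE_t(z(t))\in K^*$. Outside $G$ the limit satisfies the flow rule \eqref{ris}. On each $I_j$ it follows an orbit of the dynamic problem at frozen load, and the energy balance \eqref{EB} holds.

If also $\cX_{\rm c}=\{0\}$, then $x_\eps(t/\eps)\to(\sE z(t),0)$ strongly in $\cX$ for these $t$, so that the kinetic energy vanishes in the limit.
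\end{corollary}

\begin{corollary}[Quadratic energies]\label{c:convex}
Let $\cW=0$ and $x_\eps(0)\to(\sE z_0,0)+y_0$, where $(z_0,y_0)\in\cQ$ is locally stable at time $0$. Then \eqref{ext} has a unique locally Lipschitz solution $q$ with $q(0)=(z_0,y_0)$. The whole family satisfies
\[
\big\|x_\eps(t/\eps)-(\sE z(t),0)-S(t/\eps)y(t)\big\|_\cX\to0\qquad\text{for every }t>0 .
\]
\end{corollary}

\section{Examples}\label{s:4}

In the first three examples $Y=L^2(\Gamma;\R^m)$ for a set $\Gamma$ of finite measure, and
\[
\Psi(v)=\int_\Gamma|v|,\qquad \cW(z)=\int_\Gamma W(z),\qquad \ell\in\mathrm C^1([0,\infty);L^\infty(\Gamma;\R^m)),
\]
where $\D W$ is bounded and Lipschitz. Then \eqref{D} and \eqref{E} hold. No smallness of $W$ is required.

\begin{example}[Distributed friction]
Let $\Gamma=\Omega\subset\R^d$ be bounded and open, with $d\ge1$ arbitrary. Take $V=H^1_0(\Omega;\R^m)$ with $a(u,u)=\int_\Omega|\nabla u|^2+\kappa|u|^2$, $\kappa\ge0$. Let $H=Y$, let $\iota=\gamma$ be the embedding, and let $\nu=0$. Then \eqref{dyn} is \eqref{wave}. The term $\frac\kappa2|u|^2+W(u)$ may be any $\mathrm C^{1,1}$ multi-well potential whose gradient differs from $\kappa u$ by a bounded function.

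Here $\cX_0=\{0\}$ and $\sR=\sE$ is the identity, so all assumptions hold. By Corollary~\ref{c:classical}, the solutions of \eqref{wave} converge strongly in $H^1_0$, and $\eps\partial_tu_\eps\to0$ in $L^2$, outside countably many times. The limit solves $\Sign(\partial_tu)-\Delta u+\kappa u+\D W(u)\ni\ell$ between jumps. All losses $\rho_j$ vanish: the energy released by a jump is absorbed by friction along the path.

If instead $H=\{0\}$ and $\nu>0$, the transitions $x^j$ solve the viscous equation at frozen load. We then find again the sliding and viscous jump transitions of \cite{MRS16}.
\end{example}

\begin{example}[A fault in an elastic body]\label{e:fault}
Let $\Omega$ be $\R^3$ or a bounded Lipschitz domain in $\R^3$. Let $\Gamma$ be a bounded Lipschitz domain in the plane $\{\xi_3=0\}$, with $\overline\Gamma\subset\Omega$. The space $V$ consists of the displacements $u\in L^6(\Omega;\R^3)$ with $\nabla u\in L^2(\Omega\setminus\overline\Gamma)$ that vanish on $\partial\Omega$ and whose normal component does not jump across $\Gamma$. We set
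\[
a(u,u)=\int_{\Omega\setminus\overline\Gamma}\mathbb Ce(u):e(u),
\]
where $e(u)$ is the symmetric gradient and $\mathbb C$ is a constant, isotropic, positive definite elasticity tensor. By Korn's inequality $V$ is complete.

Let $H=L^2(\Omega;\R^3)$ and $\iota u=u$, let $\gamma u\in L^2(\Gamma;\R^2)$ be the tangential jump, and let $\nu=0$. Then \eqref{dyn} is undamped elastodynamics with friction on $\Gamma$. The potential $W$ describes the weakening of the fault with slip, and $\ell$ is the applied shear traction.

Conditions \eqref{M1} and \eqref{M3} are standard trace properties. For \eqref{M2}, take $\sR=\chi\sE$, with $\chi\in\mathrm C_c^\infty(\Omega)$ equal to $1$ near $\overline\Gamma$. If $z_n\weakto0$ in $Z$, then $u_n:=\sE z_n\to0$ in $L^2_{\rm loc}$, so $\iota\sR$ is compact. Moreover $(1-\chi)^2u_n\in V_0$ is orthogonal to $u_n$. Expanding this identity gives
\[
\|(1-\chi)u_n\|_V^2\le C\|u_n\|_{L^2(\operatorname{supp}\nabla\chi)}\|u_n\|_V\to0 ,
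\]
so $\sR-\sE$ is compact.

The locked system is the body without the fault, and $\sT\phi$ is, up to sign, the shear traction of $\varphi$ on $\Gamma$. If $\phi\in D(\cA^2)$, then $\varphi\in H^3_{\rm loc}(\Omega)$ by interior regularity. This gives \eqref{L1} with $N=2$.

If $\Omega=\R^3$, the spectrum is absolutely continuous by the Fourier transform, so \eqref{L2} holds and $\cX_{\rm p}=\{0\}$. The classical quasistatic model is then valid, and $\rho_j$ is the energy radiated by the $j$-th slip event. If $\Omega$ is bounded, then $\cX_{\rm c}=\{0\}$, nothing is radiated, and the limit is the extended system \eqref{ext}.
\end{example}

\begin{example}[Gradient viscoplasticity with softening]
Let $\Omega$ and $\mathbb C$ be as in Example~\ref{e:fault}, and let $\Gamma\Subset\Omega$ be a three-dimensional Lipschitz domain. The configuration $u=(w,z)$ consists of a displacement $w$ without jumps and a symmetric trace-free plastic strain $z\in H^1(\Gamma)$, extended by zero. With $\kappa>0$ we set
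\[
a(u,u)=\int_\Omega\mathbb C(e(w)-z):(e(w)-z)+\int_\Gamma|\nabla z|^2+\kappa|z|^2 ,
\]
and $H=L^2(\Omega;\R^3)$, $\iota u=w$, $\gamma u=z$, $\nu>0$. Only the plastic strain is viscous; elastic waves are not damped.

Condition \eqref{M2} holds with $\sR z=(0,z)$, since the static displacement depends continuously on $z\in L^2(\Gamma)$. The reaction is the deviatoric part of $-\mathbb Ce(\varphi)$ on $\Gamma$. Hence \eqref{L1}, \eqref{L2} and the alternative between bounded and unbounded $\Omega$ follow as before.
\end{example}

The last example shows that the variable $y$ cannot be discarded.

\begin{example}[Failure of the classical model]\label{e:fail}
We attach an oscillator $w$ to a slider $z$. Let $u=(z,w)\in\R^2$, $Y=H=\R$, $\iota u=w$, $\gamma u=z$, and
\begin{gather*}
a(u,u)=z^2+\omega^2(w-z)^2,\qquad \omega=10^{-2},\qquad \Psi=|\cdot|,\qquad \nu=1,\\
\ell(t)=t,\qquad \cW'(z)=-2\min\{\max\{z,0\},1\}.
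\end{gather*}
The static force $\xi(t,z):=-\D\cE_t(z)$ equals $t+z$ for $0\le z\le1$ and $t+2-z$ for $z\ge1$. The reaction is $\sT(\varphi,\pi)=-\omega^2\varphi$, so that $\hK=\{|\zeta|+\omega\|\eta\|\le1\}$. The dynamic problem is
\[
\dot z+\Sign(\dot z)\ni\xi(\eps s,z)+\omega^2(w-z),\qquad \ddot w+\omega^2(w-z)=0 .
\]
We start at rest at $u=0$, and nothing moves until $t=1$. The complex amplitude $c:=w-z+i\dot w/\omega$ satisfies
\[
\|y_\eps\|=\omega|c|,\qquad c(s)=-\int_0^se^{-i\omega(s-r)}\dot z(r)\dd r .
\]

Let $1\le t\le3/2$. As long as $z$ is nondecreasing and $z\le3$, we have $|c|\le3$. The total force is then at least $-3\omega^2$, which excludes backward slip, and forward slip stops at $z=t+1+3\omega^2$. Hence $z$ is nondecreasing and $z\le t+1+3\omega^2$ on this whole range of times.

For $\frac18\le z\le\frac{15}8$ we have $\dot z\ge\frac19$, so this interval is crossed in a fast time shorter than $16$. After the crossing,
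\[
|c|\ge\tfrac74\cos(8\omega)-\big(z-\tfrac74\big)\ge0.9 .
\]

Now consider a limit given by Theorem~\ref{t:main}, and let $t\in(1,\frac32)\setminus J$. Local stability forces $z(t)\ge t+1>\frac{15}8$, so the crossing has occurred for small $\eps$, and $\|y(t)\|\ge0.9\,\omega$. Using local stability once more, we obtain
\[
t+1+0.9\,\omega^2\le z(t)\le t+1+3\omega^2,\qquad\text{that is,}\qquad 1-3\omega^2\le\xi(t,z(t))\le1-0.9\,\omega^2 .
\]
So the slider advances over a distance close to $\frac12$ while the static force stays strictly below the friction threshold. For $t_0<t_1$ in $(1,\frac32)\setminus J$ with $z(t_0)<z(t_1)$ we get
\[
\cE_{t_1}(z(t_1))+\Var_\Psi(z;[t_0,t_1])-\cE_{t_0}(z(t_0))-\int_{t_0}^{t_1}\partial_t\cE_t(z)\dd t\ge0.9\,\omega^2\big(z(t_1)-z(t_0)\big)>0 .
\]
Energetic, Balanced Viscosity and local solutions of \eqref{ris} all make the left-hand side nonpositive \cite{MRbook,MRS16}. The limit is none of these.
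\end{example}

\section{Chain-rule inequalities and asymptotic completeness}\label{s:5}

\subsection{Time averages: proof of Proposition~\ref{p:chain}}
For $h>0$ we write $v_h(s):=\frac1h\int_s^{s+h}v(r)\dd r$. If $x$ is a motion, then $x_h=(u_h,p_h)$ is locally Lipschitz in $\cX$, and $\dot u_h=\frac1h(u(\cdot+h)-u)$ belongs to $V_1$ with $\iota\dot u_h=p_h$. Equation \eqref{weak} reads
\begin{equation}\label{avg}
(\dot p_h,\iota w)_H+a(u_h,w)=(f_h-\nu\dot z_h,\gamma w)\qquad\text{for all }w\in V_1 .
\end{equation}
We shall also use the inequality
\begin{equation}\label{varh}
\int_{s_0}^{s_1}\Psi(\dot z_h)\dd s\le\Var_\Psi(z;[s_0,s_1+h]).
\end{equation}

The following lemma says that high frequencies can gain no more energy than a fixed multiple of the dissipation.

\begin{lemma}\label{l:unif}
For every motion, $x_h\to x$ in $\cX$ locally uniformly as $h\downarrow0$. If the load is constant and the total dissipation is finite, the convergence is uniform on $I$.
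\end{lemma}

\begin{proof}
Let $0<k\le h\le1$ and $e:=x_h-x_k$. Subtracting the equations \eqref{avg} for $h$ and $k$ and testing with $\dot u_h-\dot u_k$, we obtain
\[
\frac{\mathrm d}{\mathrm ds}\tfrac12\|e\|_\cX^2=(f_h-f_k,\dot z_h-\dot z_k)-\nu\|\dot z_h-\dot z_k\|^2 .
\]
By \eqref{E}, $|f|_\infty$ is locally bounded, and it is bounded on $I$ if the load is constant. Together with \eqref{varh}, this gives
\begin{equation}\label{hf}
\Big|\|e(s_1)\|_\cX^2-\|e(s_0)\|_\cX^2\Big|\le C\,\cD(s_0,s_1+h),
\end{equation}
where $C$ does not depend on $h$ and $k$.

Since $z$ is continuous, $\cD$ defines a measure without atoms. Given $\delta>0$, we can therefore cover a compact subset of $I$ by finitely many intervals, each of which has a neighborhood of $\cD$-measure less than $\delta$. If the total dissipation is finite we can cover all of $I$ in this way, using unbounded intervals at the ends.

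In each interval we choose a Lebesgue point of $x$. At these points $e\to0$ as $h\downarrow0$. By \eqref{hf}, $\limsup_{h\downarrow0}\sup\|e\|_\cX^2\le C\delta$ on the covered set. Hence $x_h$ converges uniformly there. By weak continuity its limit is $x$.
\end{proof}

In particular $x$ is strongly continuous. Testing \eqref{avg} with $\dot u_h$ yields
\begin{equation}\label{enh}
\Big[\tfrac12\|x_h\|_\cX^2\Big]_{s_0}^{s_1}+\int_{s_0}^{s_1}\Big(\nu\|\dot z_h\|^2+(\zeta_h,\dot z_h)+\big((\D\cW(z))_h,\dot z_h\big)-(\lambda_h,\dot z_h)\Big)\dd s=0 .
\end{equation}
We claim that $(\D\cW(z))_h$ may be replaced by $\D\cW(z_h)$ as $h\downarrow0$. Put $\omega_h(s):=\sup_{0\le r\le h}\|z(s+r)-z(s)\|$. Since $\D\cW$ is Lipschitz and $\|\dot z_h\|\le\omega_h/h$, the error is at most $\frac Ch\int_{s_0}^{s_1}\omega_h^2\dd s$.

If $\nu>0$, then $\omega_h^2(s)\le h\int_s^{s+h}\|\dot z\|^2$, and the error is $O(h)$. Otherwise we apply \eqref{M3} to $w=u(s+r)-u(s)$. Here $\|\iota w\|_H\le Ch$, and $\|w\|_V\to0$ uniformly by strong continuity. So $\omega_h^2=o(h)$ uniformly on $[s_0,s_1]$, which proves the claim.

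Now $(\D\cW(z_h),\dot z_h)=\frac{\mathrm d}{\mathrm ds}\cW(z_h)$, and the term containing $\lambda_h$ can be integrated by parts. Therefore \eqref{enh} gives
\[
\Big[\cH(\lambda,x)\Big]_{s_0}^{s_1}+\int_{s_0}^{s_1}\big(\nu\|\dot z\|^2+(\dot\lambda,z)\big)\dd s+\lim_{h\downarrow0}\int_{s_0}^{s_1}(\zeta_h,\dot z_h)\dd s=0 .
\]
Since $\zeta_h\in K^*$, the last limit is at most $\Var_\Psi(z;[s_0,s_1])$ by \eqref{varh}. This proves \eqref{chain1}.

If $z$ is absolutely continuous, the limit equals $\int(\zeta,\dot z)$ and the variation equals $\int\Psi(\dot z)$. These agree if and only if $\zeta\in\partial\Psi(\dot z)$ a.e. \qed

\subsection{Interaction with the locked system}\label{ss:locked}

\begin{lemma}\label{l:recip}
For every motion and every $\phi\in D(\cA^N)$,
\begin{equation}\label{recip}
\Big[(x(s),S(s)\phi)_\cX\Big]_{s_0}^{s_1}=\int_{s_0}^{s_1}\big(\sT S(s)\phi,\mathrm dz(s)\big).
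\end{equation}
\end{lemma}

The right-hand side is a Riemann--Stieltjes integral. It exists because the integrand is continuous in $Y_\infty$ and $z$ has finite variation with respect to $|\cdot|_1$.

\begin{proof}
Write $S(s)\phi=(\varphi,\pi)$. Then $\dot\varphi\in V_1\cap V_0$, $\iota\dot\varphi=\pi$ and $\dot\pi=-B^*\varphi$. Hence
\[
\frac{\mathrm d}{\mathrm ds}(x_h,S(s)\phi)_\cX=\big[a(u_h,\dot\varphi)+(\dot p_h,\iota\dot\varphi)_H\big]+\big[a(\varphi,\dot u_h)-(B^*\varphi,\iota\dot u_h)_H\big].
\]
The first bracket vanishes by \eqref{avg}, since $\gamma\dot\varphi=0$. The second equals $(\sT S(s)\phi,\dot z_h)$ by \eqref{react}. We integrate and let $h\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ext}]
(i) Each map $\sT\Pi_\theta:\cX_{\rm p}\to Y$ is bounded and linear, so $\hK$ is closed and convex. It is invariant under $S(s)$ because $\Theta$ is invariant under translations. Hence it is invariant under $\G$.

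Let $\theta_L(s):=L^{-1}\theta(s/L)$. Since $\cA$ is injective, the spectral theorem gives $\Pi_{\theta_L}\eta\to0$ in $D(\cA^N)$ as $L\to\infty$. So $(\zeta,\eta)\in\hK$ implies $\zeta\in K^*$, that is, $(\zeta,0)\in\hK$.

(ii) The set $\hK$ contains $K^*\times\{0\}$. By \eqref{L1} it also contains $(0,\eta)$ whenever $\|\eta\|_{D(\cA^N)}$ is small enough, because $K^*$ contains a ball of $Y_\infty$.

(iii) Let $(\zeta,\eta)\in\hK$, and suppose first that $\eta\in D(\cA^N)$. Then $\zeta+\sT S(s)\eta\in K^*$ for all $s$, and \eqref{recip} gives
\[
\Big[(\zeta,z)+(\eta,y)_\cX\Big]_{s_0}^{s_1}=\int_{s_0}^{s_1}\big(\zeta+\sT S(s)\eta,\mathrm dz\big)\le\Var_\Psi(z;[s_0,s_1]).
\]
For general $\eta$ we apply this to $(\zeta,\Pi_\theta\eta)$, which belongs to $\hK$, and let $\theta$ concentrate at $0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:scatter}}
We treat $s\to+\infty$; the other limit is handled in the same way. As $z$ is bounded in $Z$ and has finite variation, $z(s)\weakto z_+$ in $Z$ for some $z_+$. By Lemma~\ref{l:unif},
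\[
\delta_h:=\sup_I\|x-x_h\|_\cX\to0\qquad\text{as }h\downarrow0 .
\]

\smallskip\noindent\emph{Step 1: the component orthogonal to $\cX_0$.}
Fix $h$ and let $s\to\infty$. Both $v:=z_h(s)-z_+$ and $\dot z_h(s)$ tend to $0$ weakly in $Z$, and thus strongly in $Y$. By \eqref{M2}, $(\sR-\sE)v\to0$ in $V$ and $\iota\sR v\to0$ in $H$. Since $u_h-\sE z_h\in V_0$ is orthogonal to $\sE v$, equation \eqref{avg} gives
\begin{align*}
\|v\|_Z^2&=a(u_h-\sE z_+,\sE v)=a(u_h,\sR v)+o(1)\\
&=(f_h-\nu\dot z_h,v)-(\dot p_h,\iota\sR v)_H+o(1)\to0 .
\end{align*}
Next, $p_h=\iota(\dot u_h-\sR\dot z_h)+\iota\sR\dot z_h$. The first term lies in $H_0$, and the second tends to $0$. Thus $x_h-P_0x_h\to(\sE z_+,0)$ for each $h$. Letting $h\downarrow0$ we conclude that
\begin{equation}\label{perp}
x(s)-P_0x(s)\to(\sE z_+,0).
\end{equation}

\smallskip\noindent\emph{Step 2: the locked component has no high frequencies.}
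Put
\[
\tilde x_h:=\big(u_h-\sE z_h,\ \iota(\dot u_h-\sR\dot z_h)\big)\in\cX_0 .
\]
By Step 1, $P_0x_h-\tilde x_h\to0$ as $s\to\infty$. For $w\in V_1\cap V_0$, equation \eqref{avg} gives $a(u_h-\sE z_h,w)=-(\dot p_h,\iota w)_H$. Hence $\tilde x_h\in D(\cA)$ and
\[
\cA\tilde x_h=(\dot u_h-\sR\dot z_h,\ P_{H_0}\dot p_h),
\]
which is bounded by a constant $C_h$ independent of $s$. If $\theta\in\Theta$ is supported in $[-r,r]$, it follows that
\begin{equation}\label{tight}
\limsup_{s\to\infty}\|(1-\Pi_\theta)P_0x(s)\|_\cX\le2\delta_h+C_hr .
\end{equation}

\smallskip\noindent\emph{Step 3: convergence.}
We apply \eqref{recip} to $\Pi_\theta^*\phi$ with $\|\phi\|_\cX\le1$. By \eqref{L1},
\[
\Big\|\Big[\Pi_\theta S(-s)P_0x(s)\Big]_{s_0}^{s_1}\Big\|_\cX\le C_\theta\Var_\Psi(z;[s_0,s_1]).
\]
So $\Pi_\theta S(-s)P_0x(s)$ converges as $s\to\infty$. The right-hand side of \eqref{tight} can be made arbitrarily small by choosing first $h$ and then $r$, and $\Pi_\theta$ commutes with $S$. Hence $S(-s)P_0x(s)$ converges to some $x_+\in\cX_0$. Together with \eqref{perp}, this is the assertion. \qed

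\subsection{Chain rule for admissible curves: proof of Theorem~\ref{t:chain}}
The embedding $Z\subset Y$ is compact. By Ehrling's lemma and \eqref{D}, for every $\delta>0$ there is $C_\delta$ with $\|v\|^2\le\delta\|v\|_Z^2+C_\delta\Psi(v)^2$. Since $\D\cW$ is Lipschitz, there is $\Lambda\ge0$ such that
\[
\hE_t(q')\ge\hE_t(q)+\langle\D\hE_t(q),q'-q\rangle+\tfrac14\|q'-q\|_\cQ^2-\Lambda\Psi(z'-z)^2
\]
for all $q,q'\in\cQ$, and $\Lambda=0$ if $\cW=0$. If $q$ is locally stable, the linear term is at least $-\hP(q'-q)$. Moreover,
\[
F(\sigma')-F(\sigma)=\hE_{\sft(\sigma)}(\sfq(\sigma'))-\hE_{\sft(\sigma)}(\sfq(\sigma))+\int_\sigma^{\sigma'}\big(\dot\ell(\sft),\sfz-\sfz(\sigma')\big)\dd\sft .
\]
Let $\sigma<\sigma'\le\Sigma$, with $\sfq(\sigma)$ locally stable at time $\sft(\sigma)$, and write $\Delta$ for the increment from $\sigma$ to $\sigma'$. We obtain
\begin{equation}\label{key}
\begin{aligned}
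\Delta F+\hP(\Delta\sfq)&\ge\tfrac14\|\Delta\sfq\|_\cQ^2-\Lambda(\Delta\sigma)^2-C\,\Delta\sft\sup_{[\sigma,\sigma']}|\sfz-\sfz(\sigma')|_1\\
&\ge\tfrac14\|\Delta\sfq\|_\cQ^2-C(\Delta\sigma)^2 ,
\end{aligned}
\end{equation}
where we used \eqref{lip} and where $C$ depends on $\Sigma$.

By \eqref{J} and Lemma~\ref{l:ext}(ii), the total $\Psi$-variation of $z^j$ is at most $\Var_{\hP}(\sfq;[a_j,b_j])$. Since $\hE_t$ is invariant under $\G$, inequality \eqref{jump} gives
\begin{equation}\label{gap}
F(b_j)+\Var_{\hP}(\sfq;[a_j,b_j])+\rho_j\ge F(a_j)\qquad\text{for }j\ge1 .
\end{equation}
For the initial layer it gives \eqref{chain2a}.

Let $\sigma<\sigma'$ lie outside $G$, and let $\delta>0$. We remove from $[\sigma,\sigma']$ the finitely many intervals $I_j$ of length greater than $\delta$. What remains is a finite union of closed intervals. Each of them has a partition by points outside $G$ with mesh at most $2\delta$. We add \eqref{gap} over the removed intervals and \eqref{key} over the intervals of these partitions. This yields \eqref{chain2b} up to an error $2C\delta(\sigma'-\sigma)$, and we let $\delta\downarrow0$.

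Finally, \eqref{lip} implies $\Var_{\hP}(\sfq;[\sigma,\sigma'])\le\Delta\sigma-\Delta\sft$ on every interval. If \eqref{onesided} holds, then \eqref{chain2a} and \eqref{chain2b} force equality in this estimate on $[0,\sigma]$, and also in \eqref{onesided}, for all $\sigma\notin G$. The complement of $G$ is unbounded, so by additivity the first equality holds on all intervals. This gives both conditions of Definition~\ref{d:sol}. \qed

\subsection{Proof of Theorem~\ref{t:flow}}
(i) By \eqref{EB}, both \eqref{chain2a} and \eqref{gap} are equalities. Hence \eqref{jump} is an equality for $x^j$, and the variation of $z^j$ equals $\Var_{\hP}(\sfq;[a_j,b_j])=b_j-a_j$.

(ii) For $\sigma<\sigma'$ outside $G$, the balance \eqref{EB} gives
\begin{equation}\label{incr}
\Delta F=-\Var_{\hP}(\sfq;[\sigma,\sigma'])-\sum_{\sigma<b_j\le\sigma'}\rho_j .
\end{equation}
We insert this in \eqref{key} and use $\hP(\Delta\sfq)\le\Var_{\hP}(\sfq;[\sigma,\sigma'])$.

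(iii) By (ii), the restriction of $\sfq$ to the complement of $G$ has a locally Lipschitz extension, obtained by affine interpolation. This extension is differentiable almost everywhere.

Let $\sigma\notin G$ be a point where the extension and $\sft$ are differentiable, and which is a limit of points $\sigma'>\sigma$ outside $G$. Almost every $\sigma\notin G$ has these properties. We divide \eqref{incr} by $\Delta\sigma$ and let $\sigma'\downarrow\sigma$. The sum is $O((\Delta\sigma)^2)$ by (ii), so
\[
\langle-\D\hE_\sft(\sfq),\sfq'\rangle=1-\sft'\ge\hP(\sfq'),
\]
where the inequality follows from \eqref{lip} and lower semicontinuity. The opposite inequality holds by \eqref{S}. This is the flow rule.

Put $\zeta:=-\D\cE_\sft(\sfz)$. By Lemma~\ref{l:ext}(i), $(\zeta,0)\in\hK$. Therefore
\[
(\zeta,\sfz')\le\hP(\sfq')=(\zeta,\sfz')-(\sfy,\sfy')_\cX ,
\]
which is the last claim. \qed

\section{Convergence proofs}\label{s:6}

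\subsection{Compactness and existence of solutions}

\begin{lemma}\label{l:comp}
Let $x_n$ be motions whose loads converge locally uniformly in $Y_\infty$ to a load $\lambda$. Suppose that their domains are all equal to $I=[0,\infty)$, or that they invade $I=\R$. Suppose also that $\|x_n\|_\cX$ and the dissipations are bounded on compact intervals.

Then there is a motion $x$ on $I$ with load $\lambda$ such that, along a subsequence, $x_n(s)\weakto x(s)$ for all $s$ and $z_n\to z$ locally uniformly in $Y$. Both parts of the dissipation are lower semicontinuous along this subsequence.
\end{lemma}

\begin{proof}
We work on a compact interval, where $\|\iota(u_n(s)-u_n(s'))\|_H\le C|s-s'|$. In either case of \eqref{M3}, $\|z_n(s)-z_n(s')\|\le C|s-s'|^{1/2}$. By \eqref{weak} and the density of the range of $\iota$, the curves $p_n$ are weakly equicontinuous.

The curves $u_n$ are weakly equicontinuous as well. Indeed, let $s_n-s_n'\to0$, and let $w$ be a weak limit point of $u_n(s_n)-u_n(s_n')$. Then $\gamma w=0$. Since $\iota$ is closed, $w\in V_1$ and $\iota w=0$. So $w=0$ by \eqref{M1}.

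The Arzel\`a--Ascoli theorem now gives a weakly continuous limit $x$, and $z_n\to z$ uniformly because $\gamma$ is compact. We may assume that $\zeta_n\weakto\zeta$ in $L^2_{\rm loc}(I;Y)$, and $\zeta$ takes values in $K^*$. All conditions in Definition~\ref{d:motion} pass to the limit, and the semicontinuity is standard.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
Choose increasing finite-dimensional subspaces $V^n\subset V_1$ whose union is dense for the graph norm of $\iota$. Take $u^0_n,v^0_n\in V^n$ with $(u^0_n,\iota v^0_n)\to x_0$, and numbers $\delta_n>0$ with $\delta_n(1+\|v^0_n\|_V^2)\to0$.

The Moreau--Yosida approximation $\Psi_n(v):=\max_{\zeta\in K^*}[(\zeta,v)-\frac1{2n}\|\zeta\|^2]$ has a Lipschitz gradient with values in $K^*$, and $(\D\Psi_n(v),v)\ge\Psi(v)-C/n$. The ordinary differential equation
\begin{multline*}
(\iota\ddot u_n,\iota w)_H+\delta_na(\ddot u_n,w)+a(u_n,w)\\
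=\big(\lambda-\D\cW(z_n)-\D\Psi_n(\dot z_n)-\nu\dot z_n,\gamma w\big),\qquad w\in V^n,
\end{multline*}
has a global solution with initial data $(u_n^0,v_n^0)$. Put $x_n:=(u_n,\iota\dot u_n)$, and let $\cD_n$ be its dissipation. Testing with $\dot u_n$ gives
\[
\cH(\lambda(s),x_n(s))+\tfrac{\delta_n}2\|\dot u_n(s)\|_V^2+\cD_n(0,s)\le\cH(\lambda(0),x_0)-\int_0^s(\dot\lambda,z_n)\dd r+o(1).
\]
By \eqref{E}, $\cW$ is Lipschitz, so Gronwall's lemma bounds all terms on the left locally uniformly. In particular $\delta_n\dot u_n\to0$ in $V$.

The proof of Lemma~\ref{l:comp} applies, with test functions $w\in\bigcup_nV^n$. It gives a limit motion with $x(0)=x_0$. By lower semicontinuity this motion satisfies the inequality opposite to \eqref{chain1} on each interval $[0,s]$. By Proposition~\ref{p:chain} it is a solution.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Subsequences are not relabeled. We denote by $\cD_\eps$ the dissipation of $x_\eps$.

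\smallskip\noindent\emph{Step 1: the limit curve.}
The energy balance for $x_\eps$ reads
\begin{equation}\label{eneps}
\cH(\ell(\eps s),x_\eps(s))+\cD_\eps(0,s)=\cH(\ell(0),x_\eps(0))-\int_0^{\sigma_\eps(s)}(\dot\ell(\sft_\eps),\sfz_\eps)\dd\sft_\eps .
\end{equation}
By Gronwall's lemma in the slow time, for each $T$ there is $C_T$ independent of $\eps$ with
\begin{equation}\label{apriori}
\sup_{s\le T/\eps}\|x_\eps(s)\|_\cX+\cD_\eps(0,T/\eps)\le C_T .
\end{equation}

By Lemma~\ref{l:ext}(iii), the pairs $(\sft_\eps,\sfq_\eps)$ satisfy \eqref{lip}. By Lemma~\ref{l:ext}(ii), they are weakly equicontinuous. Along a subsequence we get (i). More precisely, $\sfq_\eps(\sigma_\eps')\weakto\sfq(\sigma)$ whenever $\sigma'_\eps\to\sigma$, and $\sfz_\eps\to\sfz$ locally uniformly in $Y$. The limit satisfies \eqref{lip}, and $\sft$ is unbounded by \eqref{apriori}. The integral in \eqref{eneps} converges, since $\sft_\eps'\to\sft'$ weakly$^*$ in $L^\infty$.

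\smallskip\noindent\emph{Step 2: decomposition of the fast time axis.}
We may assume that
\[
d(c,c'):=\lim_{\eps\downarrow0}\big(\sfs_\eps(c')-\sfs_\eps(c)\big)\in[0,\infty]
\]
exists for all rational $0\le c<c'$. Let $G$ be the set of all $\sigma\ge0$ that have a neighborhood $[c,c']$ in $[0,\infty)$ with $d(c,c')<\infty$.

This set is relatively open. The function $\sft$ is constant on each of its components, so these are bounded. We call $I_0=[0,b_0)$ the component containing $0$, with $b_0=0$ if $0\notin G$. The other components are open intervals $I_j=(a_j,b_j)$, $j\ge1$.

Put $s^0_\eps:=0$. For $j\ge1$ choose a rational $c_j\in I_j$ and put $s^j_\eps:=\sfs_\eps(c_j)$. By the definition of $G$,
\[
|s^j_\eps-s^k_\eps|\to\infty\quad\text{for }j\ne k,\qquad \eps s^j_\eps\to t_j .
\]
We use Lemma~\ref{l:comp}, Helly's theorem, the compactness of $\G$ and a diagonal argument. They allow us to assume that, for every $j$ and $s$,
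\[
x_\eps(s^j_\eps+s)\weakto x^j(s),\qquad \sigma_\eps(s^j_\eps+s)\to\sigma^j(s),\qquad S(s^j_\eps)|_{\cX_{\rm p}}\to g_j .
\]
Here $x^j$ is a motion with load $\ell(t_j)$, defined on $[0,\infty)$ if $j=0$ and on $\R$ otherwise. By \eqref{apriori} it is bounded and has finite total dissipation. Also $x^0(0)=x_0$.

The nondecreasing function $\sigma^j$ has infimum $a_j$ and supremum $b_j$. Indeed, $d$ is finite between any two rational points of $I_j$, and infinite across a point outside $G$. Finally,
\[
S(-s)P_{\rm p}x_\eps(s^j_\eps+s)=S(s^j_\eps)\,\sfy_\eps\big(\sigma_\eps(s^j_\eps+s)\big),
\]
and passing to the weak limit gives \eqref{J}.

\smallskip\noindent\emph{Step 3: radiation does not return.}
Let $\phi\in\cX_{\rm c}\cap D(\cA^N)$. Let $s_\eps,s'_\eps\ge0$ be fast times with $\eps s_\eps$ and $\eps s_\eps'$ bounded, and with $s'_\eps-s_\eps\to s\in(-\infty,+\infty]$. By \eqref{recip},
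\[
\big(x_\eps(s'_\eps),S(s'_\eps-s_\eps)\phi\big)_\cX=\big(x_\eps(0),S(-s_\eps)\phi\big)_\cX+\int_{-s_\eps}^{s'_\eps-s_\eps}\big(\sT S(r)\phi,\mathrm dz_\eps(s_\eps+r)\big).
\]
Suppose that $s_\eps\to\infty$ and that $z_\eps(s_\eps+\cdot)$ converges locally uniformly to a curve $\bar z$. The first term on the right tends to $0$ by \eqref{L2}. By \eqref{fade} and \eqref{apriori}, the part of the integral with $|r|>L$ is small for large $L$, uniformly in $\eps$. Hence
\begin{equation}\label{memory}
\lim_{\eps\downarrow0}\big(x_\eps(s'_\eps),S(s'_\eps-s_\eps)\phi\big)_\cX=\int_{-\infty}^s\big(\sT S(r)\phi,\mathrm d\bar z(r)\big).
\end{equation}
If instead $s_\eps=0$, the same argument gives the limit $(x_0,\phi)_\cX+\int_0^s(\sT S(r)\phi,\mathrm dz^0(r))$.

For $j\ge1$ we take $s_\eps=s_\eps^j$ and $s'_\eps=s_\eps^j+s$, and obtain
\[
(x^j(s),S(s)\phi)_\cX=\int_{-\infty}^s\big(\sT S(r)\phi,\mathrm dz^j(r)\big).
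\]
Such $\phi$ are dense in $\cX_{\rm c}$. Letting $s\to-\infty$ shows that $P_{\rm c}x^j_-=0$, so $x^j$ is a transition. Letting $s\to+\infty$ identifies the full integral as $(x^j_+,\phi)_\cX$. For $j=0$ the corresponding identity follows from \eqref{recip}.

Using \eqref{memory} with $s=+\infty$, we conclude that for every $j\ge0$
\begin{equation}\label{pulse}
S(s^j_\eps-s'_\eps)P_{\rm c}x_\eps(s'_\eps)\weakto P_{\rm c}x^j_+\qquad\text{if }s'_\eps-s^j_\eps\to\infty\text{ and $\eps s'_\eps$ is bounded.}
\end{equation}

\smallskip\noindent\emph{Step 4: local stability.}
We call $(s_\eps)$ a \emph{quiet sequence} for $\sigma$ if $s_\eps\to\infty$ and $\sigma_\eps(s_\eps+s)\to\sigma$ for every $s\in\R$. Every $\sigma\notin G$ has a quiet sequence. Indeed, by a diagonal argument there are intervals of fast time whose lengths tend to $\infty$ and whose images under $\sigma_\eps$ shrink to $\sigma$, and we take their midpoints.

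Along a further subsequence, $S(s_\eps)|_{\cX_{\rm p}}\to g\in\G$, and $x_\eps(s_\eps+\cdot)$ converges to a motion $x=(u,p)$ on $\R$ with load $\ell(t)$, where $t=\sft(\sigma)$. Its frictional variable is the constant $z=\sfz(\sigma)$. Hence $p$ takes values in $H_0$, and $P_{\rm c}x=0$ by \eqref{memory}. As in Step 2, $P_{\rm p}x(s)=S(s)y$ with $y:=g\,\sfy(\sigma)$. By \eqref{split},
\[
x(s)=(\sE z,0)+S(s)y .
\]

We write \eqref{weak} in the sense of distributions and test it with $\theta\in\Theta$. Since $\cA\Pi_\theta y=-\int\dot\theta(s)S(s)y\dd s$, the definition \eqref{react} gives, for all $w\in V_1$,
\[
(\sT\Pi_\theta y,\gamma w)+(z,\gamma w)_Z=\Big(\ell(t)-\D\cW(z)-\int\theta\zeta\dd s,\ \gamma w\Big).
\]
In other words,
\[
-\D\cE_t(z)-\sT\Pi_\theta y=\int\theta\zeta\dd s\in K^* .
\]
So $(z,y)$ is locally stable. By Lemma~\ref{l:ext}(i), $\sfq(\sigma)$ is locally stable too. This proves \eqref{S}, and we have constructed an admissible curve.

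\smallskip\noindent\emph{Step 5: the energy inequality.}
Let $\sigma\notin G$, and let $(s_\eps)$ be any quiet sequence for $\sigma$. If $b_j\le\sigma$, then $s_\eps-s^j_\eps\to\infty$. For $j=0$ this is part of the definition. For $j\ge1$ it holds because $\sigma_\eps(s^j_\eps)=c_j<\sigma$.

Let $\mathcal F$ be a finite set of such indices, and put $r_\eps:=P_{\rm c}x_\eps(s_\eps)$. By \eqref{L2}, the vectors $S(s_\eps-s^j_\eps)P_{\rm c}x^j_+$ are asymptotically orthogonal to each other. With \eqref{pulse} this gives
\begin{equation}\label{bessel}
\Big\|r_\eps-\sum_{j\in\mathcal F}S(s_\eps-s^j_\eps)P_{\rm c}x^j_+\Big\|_\cX^2=\|r_\eps\|_\cX^2-\sum_{j\in\mathcal F}\|P_{\rm c}x^j_+\|_\cX^2+o(1).
\end{equation}
Since $\mathcal F$ is arbitrary,
\begin{equation}\label{lsc1}
\liminf_{\eps\downarrow0}\|r_\eps\|_\cX^2\ge\sum_{b_j\le\sigma}\|P_{\rm c}x^j_+\|_\cX^2 .
\end{equation}
For fixed $L$ and small $\eps$, the intervals $[s^j_\eps-L,s^j_\eps+L]\cap[0,\infty)$, $j\in\mathcal F$, are disjoint and contained in $[0,s_\eps]$. Therefore
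\begin{equation}\label{lsc2}
\liminf_{\eps\downarrow0}\ \nu\int_0^{s_\eps}\|\dot z_\eps\|^2\dd s\ge\sum_{b_j\le\sigma}\nu\int\|\dot z^j\|^2\dd s .
\end{equation}

By \eqref{split} and \eqref{resc}, the left-hand side of \eqref{eneps} at $s=s_\eps$ equals
\begin{multline}\label{terms}
\hE_{\eps s_\eps}(q_\eps(s_\eps))+\tfrac12\|(1-P_{H_0})p_\eps(s_\eps)\|_H^2+\tfrac12\|r_\eps\|_\cX^2\\
+\nu\int_0^{s_\eps}\|\dot z_\eps\|^2\dd s+\big(\sigma_\eps(s_\eps)-\eps s_\eps\big).
\end{multline}
The first term is lower semicontinuous, since $q_\eps(s_\eps)\weakto\sfq(\sigma)$ and $Z\subset Y$ is compact. The second is nonnegative, and the last tends to $\sigma-\sft(\sigma)$. With \eqref{lsc1} and \eqref{lsc2} we obtain \eqref{onesided}. By Theorem~\ref{t:chain}, the limit is a dynamically balanced solution.

\smallskip\noindent\emph{Step 6: strong convergence.}
We now know that \eqref{onesided} is an equality. Hence, along every quiet sequence, each term of \eqref{terms} converges to the lower bound used in Step 5. In particular
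\[
\|q_\eps(s_\eps)\|_\cQ\to\|\sfq(\sigma)\|_\cQ,\qquad (1-P_{H_0})p_\eps(s_\eps)\to0,\qquad \|r_\eps\|_\cX^2\to\sum_{b_j\le\sigma}\|P_{\rm c}x^j_+\|_\cX^2 .
\]
So $q_\eps(s_\eps)\to\sfq(\sigma)$ strongly. Moreover, the limit of \eqref{bessel} tends to $0$ as $\mathcal F$ exhausts the indices with $b_j\le\sigma$.

Finally let $t>0$ with $t\notin J$. Then $\sigma(t)\notin G$, and $b_j\le\sigma(t)$ if and only if $t_j<t$. Every limit point $\sigma'$ of $\sigma_\eps(t/\eps+s)$ satisfies $\sft(\sigma')=t$, so it equals $\sigma(t)$. Thus $s_\eps=t/\eps$ is a quiet sequence for $\sigma(t)$. Assertion (iii) follows from the convergences above and \eqref{split}.

The existence statement follows from Proposition~\ref{p:exist}. \qed

\subsection{Proof of Corollary~\ref{c:convex}}
Consider any limit given by Theorem~\ref{t:main}. Here $\Lambda=0$, $\sfq(0)=(z_0,y_0)$ is locally stable, and $F(0)=\cH(\ell(0),x_0)$. We combine \eqref{EB} with the first inequality in \eqref{key}. For $\sigma\le\sigma'$ with $\sigma'\notin G$, and with $\sigma\notin G$ or $\sigma=0$, this gives
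\begin{equation}\label{cvx}
\tfrac14\|\Delta\sfq\|_\cQ^2+\big(\Var_{\hP}(\sfq;[\sigma,\sigma'])-\hP(\Delta\sfq)\big)\le C\,\Delta\sft\sup_{[\sigma,\sigma']}\|\sfq-\sfq(\sigma')\|_\cQ .
\end{equation}
If $\Delta\sft=0$, it follows that $\Delta\sfq=0$, that the variation vanishes, and hence that $\sigma=\sigma'$. So $G$ and $J$ are empty. Evaluating \eqref{EB} at $\sigma=0$ shows that $\rho_0=0$.

We apply \eqref{cvx} with each point of $[\sigma,\sigma']$ in place of $\sigma$ and take the supremum. This gives $\|\Delta\sfq\|_\cQ\le4C\Delta\sft$, so $t\mapsto q(t)$ is locally Lipschitz. Differentiating \eqref{EB} in $t$, as in the proof of Theorem~\ref{t:flow}(iii), yields \eqref{ext}.

If $\tilde q$ is another locally Lipschitz solution of \eqref{ext}, then
\[
\frac{\mathrm d}{\mathrm dt}\tfrac12\|q-\tilde q\|_\cQ^2=\big\langle\D\hE_t(q)-\D\hE_t(\tilde q),\dot q-\dot{\tilde q}\big\rangle\le0
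\]
by the monotonicity of $\partial\hP$. So the limit is unique, and the whole family converges. Since no radiation is present, the stated convergence is Theorem~\ref{t:main}(iii). \qed

\end{document}
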